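\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bR}{\mathbb R}
\newcommand{\bG}{\mathbb G}
\newcommand{\bD}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fK}{\mathfrak K}

\begin{document}

\title[A short proof for accelerated finite element schemes]
{A short proof of the error expansion for finite element schemes
for parabolic stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
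A short proof is given of the theorem of Gy\"ongy and Millet that finite
element approximations of linear parabolic stochastic PDEs expand in even
powers of the mesh size $h$, and so can be accelerated by Richardson
extrapolation. The proof iterates one fact: the error divided by $h$ solves
the same scheme, with data that are again smooth in $h$. For a remainder of
order $h^{J+1}$ it needs $m>J+1+d/2$ derivatives of the coefficients and
data, instead of $m>2J+2+d/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Galerkin approximations, in the space variable, of the
linear parabolic stochastic PDE \eqref{SPDE} below. A typical example is the
Zakai equation of nonlinear filtering. Refining the mesh is expensive in
several dimensions, so one would like to gain accuracy by combining a few
approximations computed on coarse meshes. Richardson's method \cite{Ri} does
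this whenever the error has an expansion in powers of the mesh size $h$: a
suitable linear combination cancels the leading terms and leaves only the
remainder. The mathematical task is to prove that the expansion exists.

General results on such expansions go back to Stetter \cite{St}; see
\cite{GK06} for evolution equations and \cite{BLR} for finite elements in
elliptic problems. Talay and Tubaro \cite{TT} expanded the weak error of
Euler's method for stochastic differential equations. For finite difference
approximations of stochastic PDEs the expansion is due to Gy\"ongy and
Krylov \cite{GK10}, with extensions to time discretised and to degenerate
equations in \cite{H}, \cite{G} and \cite{GG}. Gy\"ongy and Millet
\cite[Theorem 2.4]{GM} proved it for finite elements obtained by scaling and
shifting one symmetric function. Their proof is the only one we know of. It
computes the Taylor coefficients in $h$, of all orders, of the mass,
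stiffness and noise operators. It then solves a triangular system of
stochastic PDEs for the terms of the expansion, inserts the truncated series
into the scheme, and estimates six groups of residual terms.

Our main result, Theorem \ref{main}, is the theorem of \cite{GM} under weaker
hypotheses, with a proof that avoids these steps. We allow the data $\xi$ of
the scheme to be any sufficiently smooth function of $(h,x)$. Write $S^h\xi$
for the solution of the scheme, and $S^0\xi$ for the solution of the
stochastic PDE whose data are the value of $\xi$ at $h=0$. Subtracting the two
equations gives
\begin{equation}\label{idea}
S^h\xi=S^0\xi+hS^h\xi_1,
\end{equation}
where the new data $\xi_1$ are of the same kind as $\xi$, with one derivative
fewer. The expansion follows by applying \eqref{idea} repeatedly. Division by
$h$ exchanges even and odd data, and odd data vanish at $h=0$, so the odd
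terms are absent. Of the discrete operators we have to compute only the values
at $h=0$. Each order costs one derivative, as for the finite difference
schemes of \cite{GK10}, whereas in \cite{GM} it costs two.

Several ingredients are borrowed. Removing one term of the error at a time is
the idea behind the short proof of Hairer and Lubich \cite{HL} for ordinary
differential equations. Letting the discrete operators act on all of $\bR^d$,
for both signs of $h$, follows \cite{GK10} and \cite{GM}. Joint smoothness in
$(h,x)$ of finite difference solutions was studied in \cite{GK11}; we need it
only for the data, where it is elementary. The stability estimate in Section
\ref{prelim} and the symmetry identities in Lemma \ref{consistency} are as in
\cite{GM}, and we include their proofs. Besides standard facts of stochastic
calculus and Sobolev's embedding, we quote only the classical solvability
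theorem for \eqref{SPDE}, on which \cite{GM} also relies.

We end with notation. We write $D_i=\partial/\partial x_i$ and $D_i^*=-D_i$ for
$i=1,\dots,d$, and $D_0=D_0^*$ is the identity. The norms of the Sobolev space
$H^n=W^n_2(\bR^d)$ and of its $l_2$-valued version $H^n(l_2)$ are both denoted
by $|\cdot|_n$, and $(\cdot,\cdot)$ is the inner product of $L_2=H^0$. When
$n>d/2$, elements of $H^n$ are identified with their continuous versions.
Repeated indices $i,j,k,l\in\{1,\dots,d\}$ and $\rho\geq1$ are summed.
Integrals in $z$ are over $\bR^d$ unless indicated otherwise. Constants $N$ may
change from line to line, but never depend on $h$, $\omega$, $t$ or the data.

\section{Framework and notation}

Fix $T>0$ and a complete filtered probability space
$(\Omega,\cF,P,(\cF_t)_{t\geq0})$ with independent $\cF_t$-Wiener processes
$W^1,W^2,\dots$. The problem to be approximated is
\begin{equation}\label{SPDE}
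du_t=(\cL_tu_t+f_t)\,dt+(\cM^\rho_tu_t+g^\rho_t)\,dW^\rho_t,\qquad u_0=\phi,
\end{equation}
on $[0,T]\times\bR^d$, where
\[
\cL_t\varphi=D_i(a^{ij}_tD_j\varphi)+b^i_tD_i\varphi+c_t\varphi,\qquad
\cM^\rho_t\varphi=\sigma^{i\rho}_tD_i\varphi+\nu^\rho_t\varphi .
\]
The real coefficients $a^{ij}=a^{ji}$, $b^i$, $c$ and the $l_2$-valued
coefficients $\sigma^i$, $\nu$ are
$\mathcal P\otimes\mathcal B(\bR^d)$-measurable, $\mathcal P$ being the
predictable $\sigma$-algebra. Let $m\geq1$ be an integer.

\begin{assumption}\label{A1}
Almost surely, the coefficients and their derivatives in $x$ of order at most
$m$ are continuous in $x$ and bounded by a constant $K$.
\end{assumption}

\begin{assumption}\label{A2}
The initial value $\phi$ is $\cF_0$-measurable with values in $H^m$. The
processes $f$ and $g$ are predictable with values in $H^{m-1}$ and $H^m(l_2)$,
and
\[
\fK_m^2:=|\phi|_m^2+\int_0^T\big(|f_t|^2_{m-1}+|g_t|_m^2\big)\,dt<\infty
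\quad\text{(a.s.)}.
\]
\end{assumption}

\begin{assumption}\label{A3}
For some $\kappa>0$ we have
$(a^{ij}-\frac12\sigma^{i\rho}\sigma^{j\rho})z_iz_j\geq\kappa|z|^2$
at every $(\omega,t,x)$ and for every $z\in\bR^d$.
\end{assumption}

By a solution of \eqref{SPDE} we mean a continuous adapted $L_2$-valued process
$u$, with $\int_0^T|u_t|_1^2\,dt<\infty$ (a.s.), such that almost surely
\begin{equation}\label{weak}
\begin{split}
(u_t,\varphi)=(\phi,\varphi)
&+\int_0^t\big[(a^{ij}_sD_ju_s,D_i^*\varphi)
+(b^i_sD_iu_s+c_su_s+f_s,\varphi)\big]\,ds\\
&+\int_0^t(\cM_s^\rho u_s+g^\rho_s,\varphi)\,dW^\rho_s
\end{split}
\end{equation}
for all $t\in[0,T]$ and $\varphi\in C_0^\infty$. We use the following theorem
of Krylov and Rozovskii; see \cite{KR} and \cite[Chapter 4]{Ro}.

\begin{theorem}\label{classical}
Under Assumptions \ref{A1}--\ref{A3}, problem \eqref{SPDE} has a unique
solution $u$. Almost surely $u\in C([0,T];H^m)\cap L_2([0,T];H^{m+1})$, and
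\[
E\sup_{t\leq T}|u_t|_m^2+E\int_0^T|u_t|_{m+1}^2\,dt\leq NE\fK_m^2,
\qquad N=N(m,\kappa,K,d,T).
\]
\end{theorem}

The finite elements are those of \cite{GM}. Let $\Lambda=-\Lambda$ be a finite
subset of $\mathbb Q^d$ containing $0$. The additive group $\bG$ that it
generates is discrete, since the coordinates of its points have a common
denominator. Let $\psi\in H^1$ be continuous and compactly supported, with
\[
\psi(-z)=\psi(z),\qquad \int\psi(z)\,dz=1 .
\]
For $h\neq0$ put $\bG_h=h\bG$, $\psi^h_x=\psi((\cdot-x)/h)$ and
$\psi_\lambda=\psi^1_\lambda$. For functions $U$ on $\bG_h$ set
\[
|U|^2_{0,h}=|h|^d\sum_{x\in\bG_h}|U(x)|^2,\qquad
\Pi_hU=\sum_{x\in\bG_h}U(x)\psi^h_x .
\]
Let $\ell_2(\bG_h)$ be the Hilbert space with this norm, and let
$V_h=\Pi_h\ell_2(\bG_h)\subset H^1$.

\begin{definition}\label{defFE}
The finite element approximation of $u$ is a continuous adapted $L_2$-valued
process $u^h_t=\Pi_hU^h_t\in V_h$ which almost surely satisfies \eqref{weak}
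for all $t\in[0,T]$ and all $\varphi=\psi_x^h$, $x\in\bG_h$.
\end{definition}

For $\lambda\in\bG$ and $\alpha,\beta\in\{0,1,\dots,d\}$ define
\[
p^{\alpha\beta}_\lambda=D_\beta\psi_\lambda\,D^*_\alpha\psi,\qquad
R_\lambda^{\alpha\beta}=\int p^{\alpha\beta}_\lambda(z)\,dz,\qquad
R^\beta_\lambda=R^{0\beta}_\lambda,\qquad R_\lambda=R_\lambda^{00}.
\]
The functions $p_\lambda^{\alpha\beta}$ are integrable and compactly supported,
and only finitely many of them are nonzero. Sums in $\lambda$ and $\mu$ run
over $\bG$.

\begin{assumption}\label{A4}
For some $\delta>0$ and all $U\in\ell_2(\bG)$,
\[
\sum_{\lambda,\mu}R_{\lambda-\mu}U(\lambda)U(\mu)
\geq\delta\sum_\lambda|U(\lambda)|^2 .
\]
\end{assumption}

\begin{assumption}\label{A5}
For all $i,j,k,l\in\{1,\dots,d\}$,
\begin{gather}
\sum_\lambda R_\lambda=1,\qquad \sum_\lambda R^{ij}_\lambda=0,\qquad
\sum_\lambda\lambda_kR^j_\lambda=\delta_{jk},\label{mom1}\\
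\sum_\lambda\lambda_k\lambda_lR_\lambda^{ij}
=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}.\label{mom2}
\end{gather}
\end{assumption}

Existence and uniqueness of $U^h$ will follow from Lemma \ref{stability}. We
can now state the main theorem.

\begin{theorem}\label{main}
Let $J\geq0$ be an integer, and suppose that Assumptions \ref{A1}--\ref{A5}
hold with $m>J+1+d/2$. There are continuous adapted $H^{m-j}$-valued processes
$v^{(j)}$, $0\leq j\leq J$, independent of $h$, with $v^{(0)}=u$ and
$v^{(j)}=0$ for odd $j$, such that for $0<|h|\leq1$, almost surely,
\begin{equation}\label{expansion}
U^h_t(x)=\sum_{j=0}^J\frac{h^j}{j!}v_t^{(j)}(x)+r^h_t(x),
\qquad t\in[0,T],\ x\in\bG_h,
\end{equation}
where
\begin{equation}\label{remainder}
E\sup_{t\leq T}|r^h_t|^2_{0,h}\leq N|h|^{2(J+1)}E\fK_m^2,
\qquad N=N(m,J,\kappa,K,d,T,\psi,\Lambda).
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2.4 of \cite{GM} assumes in addition that $m>2J+2+d/2$, that $f$ is
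$H^m$-valued, and that $\psi$ satisfies two further moment identities. Two
conventions differ from the printed ones. First, our $\fK_m^2$ is denoted there
by both $\fK_m$ and $\fK_m^2$. Second, the normalisation is written there as
$|\psi|_{L_1}=1$, which agrees with ours for $\psi\geq0$. For signed $\psi$ it
has to be read as $\int\psi\,dz=1$, since replacing $\psi$ by $-\psi$ preserves
all the other hypotheses and changes the sign of $U^h$. No generality is lost:
with no normalisation at all, our proof gives the theorem with
$v^{(0)}=u\int\psi\,dz$.
\end{remark}

To extrapolate, let $\bar J=\lfloor J/2\rfloor$, determine
$c_0,\dots,c_{\bar J}$ from the Vandermonde system
$\sum_{j=0}^{\bar J}4^{-ij}c_j=\delta_{i0}$, $0\leq i\leq\bar J$, and put
$\bar u^h=\sum_{j=0}^{\bar J}c_ju^{h/2^j}$.

\begin{assumption}\label{A6}
The function $\psi$ equals $1$ at the origin and vanishes at the other points
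of $\bG$.
\end{assumption}

\begin{corollary}\label{cor}
If Assumption \ref{A6} is added to the hypotheses of Theorem \ref{main}, then
\[
E\sup_{t\leq T}|\bar u^h_t-u_t|^2_{0,h}\leq N|h|^{2(J+1)}E\fK_m^2,
\qquad 0<|h|\leq1 .
\]
\end{corollary}

\section{Preliminaries}\label{prelim}

Assumptions \ref{A1}--\ref{A5} are in force in Sections
\ref{prelim}--\ref{proof}. We first write the scheme in coordinates. For
$x\in\bG_h$ we have $(\Pi_hU)(x+hz)=\sum_\lambda U(x+h\lambda)\psi_\lambda(z)$.
Take $\varphi=\psi^h_x$ in \eqref{weak}, write the variable of integration as
$x+hz$, and divide by $|h|^d$. Definition \ref{defFE} then says that $U^h$
solves
\begin{equation}\label{scheme}
\cI^hU_t=\Phi+\int_0^t(\cL^h_sU_s+F_s)\,ds
+\int_0^t(\cM_s^{h,\rho}U_s+G^\rho_s)\,dW_s^\rho
\quad\text{on }\bG_h
\end{equation}
with $(\Phi,F,G)=(\phi^h,f^h,g^h)$. Here
\begin{equation}\label{average}
\phi^h(x)=\int\phi(x+hz)\psi(z)\,dz,
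\end{equation}
and $f^h$, $g^h$ are defined in the same way. The operators, with $t$
suppressed, are
\begin{equation}\label{operators}
\cI^h\varphi=\sum_\lambda R_\lambda\,\varphi(\cdot+h\lambda),\qquad
\cL^h\varphi=\sum_\lambda
\big(h^{-2}A^h_\lambda+h^{-1}B^h_\lambda+C^h_\lambda\big)\,
\varphi(\cdot+h\lambda),
\end{equation}
where
\begin{gather*}
A^h_\lambda(x)=\int a^{ij}(x+hz)p^{ij}_\lambda(z)\,dz,\qquad
B^h_\lambda(x)=\int b^{j}(x+hz)p^{0j}_\lambda(z)\,dz,\\
C^h_\lambda(x)=\int c(x+hz)p^{00}_\lambda(z)\,dz .
\end{gather*}
The operator $\cM^{h,\rho}$ is given by the formula for $\cL^h$ with
$(0,\sigma^{j\rho},\nu^\rho)$ in place of $(a^{ij},b^j,c)$. These formulas make
sense for functions on $\bR^d$ as well as on $\bG_h$, and the operators commute
with restriction to $\bG_h$.

\begin{lemma}\label{stability}
Let $h\neq0$. Let $\Phi$ be $\cF_0$-measurable and $F$, $G^\rho$ be
predictable, all with values in $\ell_2(\bG_h)$, and suppose that almost surely
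\[
\cK^2:=|\Phi|^2_{0,h}+\int_0^T\big(|F_t|^2_{0,h}+|G_t|^2_{0,h}\big)\,dt<\infty,
\qquad\text{where }|G_t|^2_{0,h}=\sum_\rho|G^\rho_t|^2_{0,h}.
\]
Then \eqref{scheme} has a unique continuous adapted $\ell_2(\bG_h)$-valued
solution $U$, and $E\sup_{t\leq T}|U_t|_{0,h}^2\leq NE\cK^2$.
\end{lemma}

\begin{proof}
We have $(\cI^hU,V)_{0,h}=(\Pi_hU,\Pi_hV)$. By Assumption \ref{A4}, therefore,
\[
\delta|U|^2_{0,h}\leq|\Pi_hU|_0^2\leq N|U|^2_{0,h},
\]
the space $V_h$ is closed in $L_2$, and $\cI^h$ has an inverse of norm at most
$1/\delta$. For fixed $h$ the operators $\cL_t^h$ and $\cM_t^h$ are bounded in
$|\cdot|_{0,h}$, uniformly in $(\omega,t)$. Thus \eqref{scheme} is an It\^o
equation with Lipschitz coefficients in a Hilbert space, and it has a unique
solution.

For the estimate we may assume $E\cK^2<\infty$. The averaging \eqref{average}
sends $\Pi_hV$ to $\cI^hV$ on $\bG_h$. Hence $w=\Pi_hU$ is the finite element
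approximation for the data
$(\tilde\phi,\tilde f,\tilde g)=\Pi_h(\cI^h)^{-1}(\Phi,F,G)$, whose
$L_2$-norms are at most $N$ times the norms $|\cdot|_{0,h}$ of $\Phi,F,G$. The
initial value and the diffusion coefficients of $w$ are the orthogonal
projections onto $V_h$ of $\tilde\phi$ and $\cM^\rho w+\tilde g^\rho$. So
It\^o's formula gives
\begin{align*}
|w_t|_0^2\leq|\tilde\phi|_0^2+M_t+\int_0^t\big[&-2(a^{ij}D_jw,D_iw)
+|\cM w+\tilde g|_0^2\\
&+2(b^iD_iw+cw+\tilde f,w)\big]\,ds,
\end{align*}
where $M_t=2\int_0^t(\cM^\rho w+\tilde g^\rho,w)\,dW^\rho_s$. By Assumption
\ref{A3} and Young's inequality the integrand is at most
$-\kappa|w|_1^2+N(|w|_0^2+|\tilde f|_0^2+|\tilde g|_0^2)$. Stop at
$\tau=T\wedge\inf\{t:|w_t|_0\geq r\}$, take expectations and apply Gronwall's
lemma. This yields $E\int_0^\tau|w_s|_1^2\,ds\leq NE\cK^2$. Then, by the Davis
inequality,
\begin{align*}
E\sup_{t\leq\tau}|w_t|_0^2
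&\leq NE\cK^2+NE\Big(\sup_{t\leq\tau}|w_t|^2_0
\int_0^\tau\big(|w_s|_1^2+|\tilde g_s|_0^2\big)\,ds\Big)^{1/2}\\
&\leq NE\cK^2+\tfrac12E\sup_{t\leq\tau}|w_t|_0^2 .
\end{align*}
The last term is finite. We move it to the left and let $r\to\infty$.
\end{proof}

We also need the usual bound for restrictions to the grid (compare
\cite[Lemma 4.2]{GK10}), keeping one power of $h$.

\begin{lemma}\label{sampling}
If $n>d/2$ and $0<|h|\leq1$, then
$|\varphi|_{0,h}\leq N(|\varphi|_0+|h|\,|\varphi|_n)$ for all $\varphi$ in
$H^n$ or $H^n(l_2)$.
\end{lemma}

\begin{proof}
Choose a ball $B$ centred at $0$ whose translates by $\bG$ are disjoint.
Sobolev's inequality on $B$, applied to $\varphi(x+h\,\cdot)$, gives
\[
|h|^d|\varphi(x)|^2\leq N\sum_{|\gamma|\leq n}|h|^{2|\gamma|}
\int_{x+hB}|D^\gamma\varphi(y)|^2\,dy .
\]
Now sum over $x\in\bG_h$.
\end{proof}

\section{Coefficients of the expansion}

From now on $h$ is a variable in $[-1,1]$. For an integer $n\geq0$ consider the
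following separable Banach space of families $Y=(Y^h)_{|h|\leq1}$:
\[
X^n=\bigcap_{k=0}^nC^k([-1,1];H^{n-k}),\qquad
\|Y\|_n=\max_{0\leq k\leq n}\,\max_{|h|\leq1}|\partial_h^kY^h|_{n-k}.
\]
Thus a derivative in $h$ counts the same as a derivative in $x$. The space
$X^n(l_2)$ is defined likewise, and the facts below apply to it too. The words
\emph{even} and \emph{odd} refer to the variable $h$. We use two elementary
properties.

\begin{itemize}
\item[(a)] If $\pi$ is a finite signed measure with compact support, then
$\varphi\mapsto\int\varphi(\cdot+hz)\,\pi(dz)$ is bounded from $H^n$ to $X^n$.
Indeed, $\partial_h$ acts under the integral as $z_lD_l$, and translations are
isometric and strongly continuous in $L_2$.
\item[(b)] Suppose that a real or $l_2$-valued function of $(h,x)$ and its
derivatives up to order $n$ are continuous and bounded by $L$. Then
multiplication by it maps $X^n$ to $X^n$, respectively $X^n(l_2)$, with norm at
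most $NL$. This follows from the Leibniz rule and dominated convergence.
\end{itemize}

The first part of the next lemma is Hadamard's division lemma.

\begin{lemma}\label{division}
Let $n\geq1$, $Y\in X^n$ and $Y^0=0$.

\textup{(i)} The family $Y^h/h$, given the value $\partial_hY^h|_{h=0}$ at
$h=0$, belongs to $X^{n-1}$ and has norm at most $\|Y\|_n$.

\textup{(ii)} If $n>d/2$, then $|Y^h|_{0,h}\leq N|h|\,\|Y\|_n$ for
$0<|h|\leq1$.
\end{lemma}

\begin{proof}
Part (i) follows by differentiating
$Y^h/h=\int_0^1(\partial_hY)^{\theta h}\,d\theta$ under the integral. In
particular $|Y^h|_0\leq|h|\,\|Y\|_n$, and Lemma \ref{sampling} gives (ii).
\end{proof}

By (a), the map $\varphi\mapsto\cI^h\varphi$ is bounded from $H^n$ to $X^n$ for
every $n$. It is even because $R_{-\lambda}=R_\lambda$, and $\cI^0$ is the
identity by \eqref{mom1}. The other two operators behave in the same way.

\begin{lemma}\label{consistency}
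Let $1\leq n\leq m$ and $\varphi\in H^{n+1}$. Put $\cL^0_t=\cL_t$ and
$\cM^{0,\rho}_t=\cM^\rho_t$. Then $\cL^h_t\varphi$ and $\cM^h_t\varphi$ are
even elements of $X^{n-1}$ and $X^n(l_2)$ respectively, with norms at most
$N|\varphi|_{n+1}$.
\end{lemma}

\begin{proof}
Fix $j\in\{1,\dots,d\}$. The locally finite sum
$q=\sum_\lambda D_j\psi_\lambda$ is $\bG$-periodic. If $Q$ is a Borel set whose
translates by $\bG$ partition $\bR^d$, then by \eqref{mom1}, with no summation
in $j$,
\[
\int_Qq^2\,dz=\sum_\lambda\int_Qq\,D_j\psi_\lambda\,dz
=\int q\,D_j\psi\,dz=-\sum_\lambda R_\lambda^{jj}=0 .
\]
So $q=0$, and therefore $\sum_\lambda A^h_\lambda=\sum_\lambda B^h_\lambda=0$.
In terms of the difference quotients
\begin{equation}\label{quotient}
\nabla^h_\lambda\varphi=\frac{\varphi(\cdot+h\lambda)-\varphi}{h}
=\int_0^1\lambda_lD_l\varphi(\cdot+\theta h\lambda)\,d\theta
\end{equation}
we can thus write $\cL^h\varphi=Y^h/h+Z^h$ for $h\neq0$, where
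\[
Y^h=\sum_\lambda A^h_\lambda\nabla^h_\lambda\varphi,\qquad
Z^h=\sum_\lambda\big(B^h_\lambda\nabla_\lambda^h\varphi
+C^h_\lambda\,\varphi(\cdot+h\lambda)\big).
\]
By Assumption \ref{A1}, the functions $A^h_\lambda$, $B^h_\lambda$,
$C^h_\lambda$ have bounded continuous derivatives in $(h,x)$ up to order $m$.
Hence (a) and (b) show that $Y,Z\in X^n$, with norms at most
$N|\varphi|_{n+1}$.

Replace $(h,\lambda)$ by $(-h,-\lambda)$ and substitute $z\to-z$. Since
$\psi(-z)=\psi(z)$, the factors $A^h_\lambda$, $C^h_\lambda$ and
$\varphi(\cdot+h\lambda)$ are unchanged, while $B^h_\lambda$ and
$\nabla^h_\lambda\varphi$ change sign. So $Y$ is odd and $Z$ is even. By Lemma
\ref{division}(i), $Y^h/h+Z^h$ is an even element of $X^{n-1}$ with the
required bound.

It remains to find its value at $h=0$. From \eqref{mom1} we get
$Z^0=b^jD_j\varphi+c\varphi$. Next,
$p_\lambda^{ij}(\lambda-z)=p_\lambda^{ji}(z)$, which gives
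$\int z_k(p^{ij}_\lambda+p_\lambda^{ji})\,dz=\lambda_kR^{ij}_\lambda$. As
$a^{ij}=a^{ji}$, it follows that
\[
A^0_\lambda=R^{ij}_\lambda a^{ij},\qquad
\partial_hA^h_\lambda\big|_{h=0}=\tfrac12\lambda_kR^{ij}_\lambda D_ka^{ij}.
\]
By the product rule, \eqref{quotient} and \eqref{mom2},
\[
\partial_hY^h\big|_{h=0}
=\frac12\sum_\lambda\lambda_k\lambda_lR_\lambda^{ij}
\big(D_ka^{ij}\,D_l\varphi+a^{ij}D_kD_l\varphi\big)=D_i(a^{ij}D_j\varphi).
\]
So the value at $h=0$ is $\cL\varphi$. For $\cM^h\varphi$ there is no term $Y$,
and the argument for $Z$ applies with $\sigma^j,\nu$ in place of $b^j,c$.
\end{proof}

We now introduce the class of data that is preserved by \eqref{idea}.

\begin{definition}
For $n\geq1$ let $\bD^n$ be the set of triples $\xi=(\Phi,F,G)$ such that $\Phi$
is $\cF_0$-measurable with values in $X^n$, the processes $F$ and $G$ are
predictable with values in $X^{n-1}$ and $X^n(l_2)$, and
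\[
\|\Phi\|_n^2+\int_0^T\big(\|F_t\|^2_{n-1}+\|G_t\|_n^2\big)\,dt<\infty
\quad\text{(a.s.)}.
\]
The expectation of this quantity, which may be infinite, is denoted by
$[\xi]_n^2$.
\end{definition}

Measurability can be checked in $L_2$ for each fixed $h\neq0$. Indeed,
countably many of the functionals $Y\mapsto(Y^h,\varphi)$, $h\neq0$, separate
the points of $X^n$, and so they generate its Borel $\sigma$-algebra.

Let $1+d/2<n\leq m$ and $\xi\in\bD^n$, and write $\xi^h=(\Phi^h,F^h,G^h)$. For
$0<|h|\leq1$ let $S^h\xi$ be the solution of \eqref{scheme} whose data are the
restriction of $\xi^h$ to $\bG_h$. It exists by Lemmas \ref{stability} and
\ref{sampling}, and it depends linearly on $\xi^h$. Let $S^0\xi$ be the
solution of \eqref{SPDE} with data $\xi^0$.

\begin{lemma}\label{step}
Let $1+d/2<n\leq m$ and $\xi\in\bD^n$. There is $\hat\xi\in\bD^n$, with
$\hat\xi^0=0$ and $[\hat\xi]_n\leq N[\xi]_n$, such that for $0<|h|\leq1$,
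almost surely,
\begin{equation}\label{error}
S^h\xi=S^0\xi+S^h\hat\xi\quad\text{on }[0,T]\times\bG_h .
\end{equation}
If $\xi$ is even, so is $\hat\xi$. If $\xi$ is odd, then $S^0\xi=0$ and
$\hat\xi=\xi$.
\end{lemma}

\begin{proof}
Let $w=S^0\xi$. By Theorem \ref{classical} with $n$ in place of $m$, the
integral $\int_0^T|w_t|^2_{n+1}\,dt$ is almost surely finite and has
expectation at most $N[\xi]_n^2$. Define
\[
\zeta^h=\big(\Phi^h,\ \cL^hw+F^h,\ \cM^hw+G^h\big),\qquad
\hat\xi^h=\zeta^h-\cI^h\zeta^0,
\]
where $\cI^h$ acts on each component, and $w_t$ is replaced by $0$ on the
predictable null set where $w_t\notin H^{n+1}$. By Lemma \ref{consistency} and
the properties of $\cI^h$, both $\zeta$ and $\hat\xi$ belong to $\bD^n$, and we
have $[\hat\xi]_n\leq N[\xi]_n$ and $\hat\xi^0=0$.

Equation \eqref{SPDE} says that $w$ is an It\^o process in $H^{n-1}$ whose
initial value, drift and diffusion coefficient form the triple $\zeta^0$. Since
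$n-1>d/2$, the map $\varphi\mapsto(\cI^h\varphi)|_{\bG_h}$ is bounded from
$H^{n-1}$ to $\ell_2(\bG_h)$. Hence $\cI^hw$ is an It\^o process in
$\ell_2(\bG_h)$ with the triple $\cI^h\zeta^0=\zeta^h-\hat\xi^h$. By the
definition of $\zeta^h$, this means that $w|_{\bG_h}$ solves \eqref{scheme}
with data $\xi^h-\hat\xi^h$. By uniqueness $w=S^h\xi-S^h\hat\xi$ on $\bG_h$,
which is \eqref{error}.

If $\xi$ is even, so is $\hat\xi$, because $\cI^h$, $\cL^h$ and $\cM^h$ are
even. If $\xi$ is odd, then $\xi^0=0$. Hence $w=0$, $\zeta=\xi$ and
$\hat\xi=\xi$.
\end{proof}

Suppose now that $m>J+1+d/2$. We define the coefficients of the expansion by
\begin{equation}\label{recursion}
\xi_0^h=(\phi^h,f^h,g^h),\qquad
\xi^h_{j+1}=\hat\xi_j^h/h\quad(0\leq j<J),\qquad
v^{(j)}=j!\,S^0\xi_j\quad(0\leq j\leq J).
\end{equation}
By (a) we have $\xi_0\in\bD^m$ and $[\xi_0]_m^2\leq NE\fK_m^2$. Since
$m-j>1+d/2$ for $j\leq J$, we can apply Lemmas \ref{step} and
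\ref{division}(i) alternately. They show that the recursion is well defined
and that
\begin{equation}\label{bounds}
\xi_j,\ \hat\xi_j\in\bD^{m-j},\qquad
[\xi_j]^2_{m-j}+[\hat\xi_j]^2_{m-j}\leq NE\fK_m^2,\qquad 0\leq j\leq J .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

The processes $v^{(j)}$ in \eqref{recursion} do not depend on $h$, and by
Theorem \ref{classical} they are adapted and continuous in $H^{m-j}$. Since
$\int\psi\,dz=1$, we have $\xi_0^0=(\phi,f,g)$ and so $v^{(0)}=u$. The symmetry
of $\psi$ makes $\xi_0$ even. The map $\xi\mapsto\hat\xi$ preserves parity, and
division by $h$ reverses it. Hence for odd $j$ the triple $\xi_j$ is odd, and
$v^{(j)}=0$.

By \eqref{error} and linearity, $S^h\xi_j=S^0\xi_j+hS^h\xi_{j+1}$ for $j<J$,
and $S^h\xi_J=S^0\xi_J+S^h\hat\xi_J$. Therefore
\[
U^h=S^h\xi_0=\sum_{j=0}^Jh^jS^0\xi_j+h^JS^h\hat\xi_J ,
\]
which is \eqref{expansion} with $r^h=h^JS^h\hat\xi_J$. The components of
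$\hat\xi_J=(\hat\Phi,\hat F,\hat G)$ vanish at $h=0$, and $m-J-1>d/2$. So Lemma
\ref{stability}, Lemma \ref{division}(ii) and \eqref{bounds} give
\begin{align*}
E\sup_{t\leq T}|r^h_t|^2_{0,h}
&\leq N|h|^{2J}E\Big(|\hat\Phi^h|^2_{0,h}
+\int_0^T\big(|\hat F^h_t|^2_{0,h}+|\hat G^h_t|^2_{0,h}\big)\,dt\Big)\\
&\leq N|h|^{2J+2}\,[\hat\xi_J]^2_{m-J}\leq N|h|^{2J+2}E\fK_m^2 .
\end{align*}
This is \eqref{remainder}, and the theorem is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Under Assumption \ref{A6} we have $u^h=U^h$ on $\bG_h$. Also
$\bG_h\subset\bG_{h/2^j}$ and $|\cdot|_{0,h}\leq2^{jd/2}|\cdot|_{0,h/2^j}$. Only
the powers $h^{2i}$ with $i\leq\bar J$ occur in \eqref{expansion}, so the
choice of the $c_j$ gives $\bar u^h-u=\sum_{j=0}^{\bar J}c_jr^{h/2^j}$ on
$\bG_h$. Now apply \eqref{remainder}.
\end{proof}

\section{Examples of finite elements}

The three examples of \cite{GM} have $\bG=\mathbb Z^d$. They are the hat
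function on $\bR$, its tensor powers, and the linear element on triangles in
the plane:
\[
(1-|z|)^+,\qquad \prod_{k=1}^d(1-|z_k|)^+,\qquad
\big(1-\max\{|z_1|,|z_2|,|z_1-z_2|\}\big)^+ .
\]
Each is a symmetric nodal basis function for piecewise linear or multilinear
interpolation, so Assumption \ref{A6} holds. Such interpolation reproduces
affine functions:
\begin{equation}\label{affine}
\sum_\lambda\psi_\lambda(z)=1,\qquad
\sum_\lambda\lambda_k\psi_\lambda(z)=z_k .
\end{equation}
This is the familiar condition of Strang and Fix \cite{SF}. Together with
Assumption \ref{A6} it implies the remaining hypotheses on $\psi$, so the three
examples can be checked at once.

Let $Q=[0,1]^d$. Integrating the first identity in \eqref{affine} over $Q$
gives $\int\psi\,dz=1$. Differentiating \eqref{affine} gives
$\sum_\lambda D_j\psi_\lambda=0$ and
$\sum_\lambda\lambda_kD_j\psi_\lambda=\delta_{jk}$. We obtain \eqref{mom1} by
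integrating these identities and the first one in \eqref{affine} against $\psi$
or $D_i^*\psi$. Cutting $\bR^d$ into translates of $Q$ and expanding the
product, we get
\[
\sum_\lambda\lambda_k\lambda_lR^{ij}_\lambda
=-\int_Q\sum_{\lambda,\mu}(\lambda_k-\mu_k)(\lambda_l-\mu_l)
D_j\psi_\lambda\,D_i\psi_\mu\,dz
=\delta_{jk}\delta_{il}+\delta_{jl}\delta_{ik},
\]
which is \eqref{mom2}. Finally, the restrictions to $Q$ of the functions
$\Pi_1U$ form a finite dimensional space of continuous functions. Hence
$|U(0)|^2=|(\Pi_1U)(0)|^2\leq N\int_Q|\Pi_1U|^2\,dz$. Summing the translates of
this inequality over $\mathbb Z^d$ gives Assumption \ref{A4}.

\end{document}
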